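\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{Min-cost (Bipartite) Perfect Matching with Delays\\ is Deterministically $O(\log n)$-Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Min-cost Perfect Matching with Delays (MPMD), requests arrive over time at points of a metric space and have to be paired up. A solution pays the distances within its pairs plus the waiting times of the requests. In the bipartite version (MBPMD), each pair must consist of a positive and a negative request. Azar, Chiplunkar and Kaplan gave randomized $O(\log n)$-competitive algorithms for both problems on $n$-point metrics, and asked what deterministic algorithms can achieve. The deterministic polylogarithmic ratios published since then are functions of the number $m$ of requests, which is unbounded even on a fixed metric. In terms of $n$, the best deterministic ratio for MBPMD has remained linear.

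We give a deterministic $O(\log n)$-competitive algorithm for MBPMD, and the same algorithm works for MPMD. It needs no advance knowledge of the metric, and $n$ counts only the distinct points that are requested. Hence the result also implies the recent $O(\log m)$ bounds for the two problems. It holds for every unbounded concave delay function. The core of the proof is a deterministic reduction from an arbitrary metric to a single point, which loses a factor of $O(\log n)$ and takes the place of the random tree embedding.
\end{abstract}

\section{Introduction}

A platform that pairs up its users, such as a game server or a ride-hailing service, can often find a better partner for a user by making the user wait. Emek, Kutten and Wattenhofer \cite{EKW} formalized this trade-off as Min-cost Perfect Matching with Delays (MPMD). If the users are of two kinds, like riders and drivers, one obtains Min-cost Bipartite Perfect Matching with Delays (MBPMD) \cite{ACK,Ashlagi}. This paper studies how much randomization is needed for these problems.

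\textbf{Problem definition (informal):} Requests appear in real time at points of a metric space. At any moment the algorithm may pair two waiting requests. It then pays the distance between them, called the \emph{connection cost}, and the time that each of them has waited, called the \emph{delay cost}. In MBPMD the two requests must have opposite signs. More generally, waiting for time $t$ may cost $f(t)$, where $f$ is concave. We write $n$ for the number of distinct points at which requests appear, and $m$ for the number of requests.

\textbf{Competitive Analysis:} An algorithm is $\alpha$-competitive if, on every input, it pays at most $\alpha$ times the cost of the best solution chosen in hindsight. Bounds in $n$ and bounds in $m$ are different guarantees. Since $n\le m$, a bound in $n$ gives the same bound in $m$, provided that the algorithm does not need to know the $n$ points beforehand. In the other direction, a bound in $m$ deteriorates without limit as a system keeps running on a fixed set of locations.

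\textbf{Background:} For known $n$-point metrics of aspect ratio $\Delta$, Emek et al.\ \cite{EKW} obtained the randomized ratio $O(\log^2 n+\log\Delta)$ for MPMD. Azar, Chiplunkar and Kaplan \cite{ACK} obtained $O(\log n)$ for both MPMD and MBPMD, together with the first lower bounds that grow with $n$. Ashlagi et al.\ \cite{Ashlagi} raised these lower bounds to $\Omega(\log n/\log\log n)$ for MPMD and $\Omega(\sqrt{\log n/\log\log n})$ for MBPMD. Azar, Ren and Vainstein \cite{ARV} extended the randomized $O(\log n)$ bound to concave delays.

All these algorithms begin by embedding the metric into a random tree. If a minimum spanning tree is used instead, the analysis of \cite{ACK} gives the deterministic ratio $O(n)$. The second open problem in \cite{ACK} asks for the deterministic ratio on arbitrary metrics, and raises the possibility of an exponential gap from the randomized one.

Later work on deterministic algorithms for general metrics measured the ratio in $m$. It went from $O(m^{2.46})$ \cite{BKS} to $O(m)$ \cite{BKLS} and then $O(m^{0.59})$ \cite{AJ}. Dufay and Wattenhofer \cite{DW} reached $O(\log^5m)$ for MPMD, and noted that their method does not naturally extend to the bipartite case. The closest results to ours are two recent ones. Ahmadian, Chawla, Kumar, Purohit and Zhang \cite{ACKPZ} give a deterministic $O(\log m)$-competitive algorithm for MPMD on unknown metrics, including concave delays. Kuo \cite{Kuo} gives a deterministic $O(\log m)$-competitive algorithm for MBPMD. Neither bound limits the ratio on a fixed $n$-point metric.

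\textbf{Our contributions:} We show that the exponential gap does not occur, and that all the logarithmic ratios above are attained by one deterministic construction.
\begin{enumerate}
\item We give a deterministic $O(\log n)$-competitive algorithm for MBPMD. This improves exponentially on the deterministic ratio $O(n)$, and equals the randomized ratio of \cite{ACK}. The algorithm also applies to MPMD, where its ratio is within a factor of $O(\log\log n)$ of the randomized lower bound.
\item The algorithm learns the metric only as requests arrive, and knows neither $n$ nor $m$. Its ratio is therefore also $O(\log m)$, which recovers the ratios of \cite{ACKPZ,Kuo} for pairs.
\item Both statements hold for concave delays. Thus the $O(\log n)$ bounds of \cite{ARV} also need neither randomness nor advance knowledge of the metric.
\end{enumerate}
We do not improve the lower bounds, and for MBPMD our upper bound remains about the square of the known lower bound.

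The algorithm uses $O(\log n)$ levels. When the metric is known, each level has a set of \emph{centers}, at most about half as many as the level below it. A level computes a partial matching of the \emph{original} requests, in which any request may instead be sent to its nearest center. We show that such a matching can be found online at a constant times the optimal cost, if the decision about a request may be postponed in proportion to its distance from the centers. The levels do not use each other's output, so their errors do not compound.

These matchings are never executed. Instead, we look at the alternating paths formed by the matchings of two consecutive levels. If a path begins and ends at the same center, nothing has to move. Otherwise the path is long, because the centers are well separated, and its length pays for the time spent discovering it. We then move one unit between its two ends. After these moves, each location can be served on its own. An unknown metric requires $O(\log n)$ further levels, which absorb the changes caused by new locations.

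Several ingredients have precedents. The view of requests as points in space-time appears in \cite{ACK,BKS}. Correcting an online matching by alternating paths from an offline one goes back to \cite{KP,KMV}. Our centers are thinned as in Bor\r{u}vka's algorithm \cite{Boruvka}. Scales indexed by the volume of balls are used in \cite{KLMN}, and the choice of disjoint balls resembles \cite{MP}. Processing separated regions one color at a time is standard in distributed computing \cite{LS}. Tree embeddings were previously removed from other problems with delay, by different methods, in \cite{AT,Touitou}.

\textbf{Extensions:} Our reduction uses only the subadditivity of the delay function. Some restriction of this kind is necessary: for convex delays, deterministic algorithms can have ratio $\Omega(n)$ even on uniform metrics \cite{LPWW}.

\textbf{Organization of the paper:} Section \ref{sec_prelim} sets up the notation. Section \ref{sec_ub} gives the algorithm and its analysis, assuming a hierarchy of levels with five stated properties. Section \ref{sec_hier} constructs the hierarchy, and Section \ref{sec_rem} lists open problems. The two proofs omitted from Section \ref{subsec_reduction} are in Appendix \ref{app_a}.

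\section{Preliminaries}\label{sec_prelim}

Let $(X,d)$ be a metric space. An instance $I$ is a finite set of requests. A request $u$ has a \emph{location} $x_u\in X$, an arrival time $t_u$, and a \emph{charge} $\chi_u\in\{+1,-1\}$. Two requests are \emph{compatible} if their charges sum to zero. In MBPMD charges are added in $\mathbb{Z}$. In MPMD they are added modulo $2$, so that any two requests are compatible. All our arguments apply to both conventions. We assume that $I$ can be partitioned into compatible pairs.

When a request arrives, the algorithm learns its charge and its distances to the earlier requests. Requests with the same arrival time are revealed together. We let $n=|\{x_u:u\in I\}|$, assume $n\ge2$, and denote the location of the first request by $o$. Logarithms are to base $2$.

A \emph{concave delay function} is a concave increasing bijection $f:[0,\infty)\to[0,\infty)$, which is known to the algorithm. The original problems have the \emph{linear} delay function $f(t)=t$. Pairing compatible requests $u,v$ at a time $t\ge\max(t_u,t_v)$ costs
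\[d(x_u,x_v)+f(t-t_u)+f(t-t_v).\]
Since $f$ is subadditive, the function
\[D\big((x,s),(y,t)\big)=d(x,y)+f(|s-t|)\]
is a metric on $X\times\mathbb{R}$. We identify $u$ with the point $(x_u,t_u)$ when measuring distances. The \emph{length} of a pair $\{u,v\}$ is $D(u,v)$. An offline solution forms each pair when its later member arrives. Hence the optimal cost $\opt$ is the least total length of a perfect matching of $I$ into compatible pairs.

Write $g=f^{-1}$. Subadditivity of $f$ gives
\begin{equation}\label{eqn_super}
g(a)+g(b)\le g(a+b)\qquad\text{for all }a,b\ge0.
\end{equation}

\begin{definition}
An online procedure determines a value attached to a request $u$ \emph{with lag $r$} if it outputs that value no later than time $t_u+g(r)$.
\end{definition}

Thus a lag of $r$ is a wait whose delay cost is $r$. We use the following two facts repeatedly.

\begin{observation}\label{obs_lag}
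If $D(u,v)\le s$, then $t_v+g(r)\le t_u+g(s)+g(r)\le t_u+g(r+s)$.
\end{observation}

\begin{observation}\label{obs_path}
Consider a path with an odd number of edges, each of which joins compatible vertices. Its two ends are compatible, and their distance is at most the length of the path.
\end{observation}

On a one-point metric with linear delays, pairing compatible requests as soon as possible is $1$-competitive, because it minimizes the number of waiting requests at every moment. For other delay functions we need one published result.

\begin{theorem}[Azar, Ren and Vainstein \cite{ARV}]\label{thm_arv}
For concave delay functions, both MPMD and MBPMD have deterministic $O(1)$-competitive algorithms on a one-point metric.
\end{theorem}

\section{The $O(\log n)$ Upper Bound}\label{sec_ub}

The goal of this section is the following theorem.

\begin{theorem}\label{thm_main}
For every concave delay function, MBPMD and MPMD have deterministic online algorithms whose cost is $O(\log n)\cdot\opt$ on every instance with $n$ distinct request locations. The algorithms are not given the metric, $n$ or $m$ in advance.
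\end{theorem}

We first reduce the problem to balancing the locations by moving charge between them. We then show how to compute good partial matchings with a lag, and finally use these matchings to decide which charges to move.

\subsection{Reduction to a Single Point}\label{subsec_reduction}

A \emph{token} is a point of $X\times\mathbb{R}$ with a charge. In particular, requests are tokens. For finite multisets $A$ and $B$ of tokens, $A+B$ denotes their multiset union, $-A$ denotes $A$ with all charges negated, and $A-B=A+(-B)$. Tokens do not cancel in these operations.

\begin{definition}
The \emph{local cost} $\|A\|$ is the least total length of a perfect matching of $A$ in which every pair consists of two compatible tokens at the same location. It is infinite if there is no such matching.
\end{definition}

In other words, $\|A\|$ is the sum over all locations of the optimal cost of the one-point instance at that location. It obeys a triangle inequality.

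\begin{lemma}\label{lem_triangle}
For all $A,B,C$ we have $\|A+C\|\le\|A-B\|+\|B+C\|$.
\end{lemma}

\begin{definition}
A \emph{transfer} between locations $x$ and $y$ at time $t$ creates two compatible tokens, one at $(x,t)$ and one at $(y,t)$. Its cost is $d(x,y)$.
\end{definition}

Transfers are a bookkeeping device. The next lemma says that an algorithm may choose them online and then treat every location separately.

\begin{lemma}\label{lem_reduction}
Suppose that there is a deterministic $\alpha$-competitive algorithm for the one-point metric. Suppose also that a deterministic online procedure, on input $I$, makes finitely many transfers of total cost $c$, and let $J$ be the multiset of tokens that they create. If $\|I+J\|$ is finite, then a deterministic online algorithm serves $I$ at a cost of at most $c+\alpha\|I+J\|$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app_a}. It remains to choose transfers for which $c$ and $\|I+J\|$ are both $O(\log n)\cdot\opt$.

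\subsection{Partial Matchings with a Lag}\label{subsec_partial}

A \emph{radius function} is a map $\rho:I\to[0,\infty)$ with $|\rho(u)-\rho(v)|\le D(u,v)$ for all $u,v$. A \emph{partial matching} $M$ of a set $U\subseteq I$ consists of disjoint compatible pairs from $U$. The other requests of $U$ are \emph{single} in $M$. The \emph{status} of a request is its partner, or the fact that it is single. Define
\[\cost_\rho(M)=\sum_{\{u,v\}\in M}D(u,v)+\sum_{u\text{ single in }M}\rho(u).\]

\begin{lemma}\label{lem_partial}
Let $\kappa=8^9+2$, and let $\rho$ be a radius function such that each $\rho(u)$ is determined online with lag $2\rho(u)$. There is a deterministic online procedure that builds a partial matching $M$ of $I$ with
\[\cost_\rho(M)\le5^9\cdot\opt,\]
and determines the status of each request $u$ with lag $\kappa\rho(u)$. Requests of radius zero are single in $M$.
\end{lemma}

The procedure fixes the statuses in nine passes. To bound the effect of one pass on the next, let $\Phi(U)$ be the least cost of a partial matching of $U$. Clearly $\Phi(I)\le\opt$.

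\begin{lemma}\label{lem_removal}
If $U'\subseteq U$ and $W$ is a partial matching of $U\setminus U'$, then $\Phi(U')\le\Phi(U)+\cost_\rho(W)$.
\end{lemma}

\begin{proof}
Let $M^*$ attain $\Phi(U)$, and consider the multigraph on $U$ formed by the pairs of $M^*$ and $W$. Its degrees are at most two. Each $u\in U'$ has degree at most one, and so is an end of a path, possibly without edges. Let $v$ be the other end.

If $v\neq u$ and $v\in U'$, then the path alternates, and its first and last edges belong to $M^*$. By Observation \ref{obs_path}, we can pair $u$ with $v$ at a cost of at most the length of the path. Otherwise $v$ is single in $M^*$ or in $W$. In this case we leave $u$ single, and $\rho(u)$ is at most $\rho(v)$ plus the length of the path. The paths are disjoint, so the resulting partial matching of $U'$ costs at most $\cost_\rho(M^*)+\cost_\rho(W)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_partial}]
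A request of radius zero is declared single on arrival. This is free and, by Lemma \ref{lem_removal}, does not increase $\Phi$. The \emph{class} of any other request $u$ is the integer $\lfloor\log\rho(u)\rfloor$. For integers $k$ and $b$, put $T_k=g(2^k)$ and define a \emph{cell} $Q=Q_{k,b}$ and its \emph{neighborhood} $N(Q)$ by
\begin{align*}
Q&=\{u:\ u\text{ has class }k\text{ and }bT_k\le t_u<(b+1)T_k\},\\
N(Q)&=\{v:\ v\text{ has class }k-1,\ k\text{ or }k+1\text{, and }(b-1)T_k\le t_v<(b+2)T_k\}.
\end{align*}
Give $Q_{k,b}$ one of the colors $1,\ldots,9$ according to the pair $(k\bmod3,\,b\bmod3)$. These sets have two properties.
\begin{enumerate}
\item[(a)] Distinct cells of the same color have disjoint neighborhoods. Indeed, either their values of $k$ differ by at least $3$, or these are equal and their values of $b$ differ by at least $3$.
\item[(b)] If $u\in Q$ and $D(u,v)\le\rho(u)/2$, then $v\in N(Q)$. Indeed, $\rho(u)/2\le\rho(v)\le3\rho(u)/2$, and $f(|t_u-t_v|)<2^k$ gives $|t_u-t_v|<T_k$.
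\end{enumerate}

\noindent\textbf{The passes.} Pass $c$ processes the nonempty cells of color $c$. To process $Q$, choose disjoint compatible pairs of undecided requests in $N(Q)$, each pair having at least one member in $Q$. Choose them to minimize their total length plus the radii of the undecided requests of $Q$ that are left unpaired. Add these pairs to $M$, and declare the remaining undecided requests of $Q$ single. By (a), the cells of one pass do not interfere with each other. After nine passes every status is decided.

\smallskip
\noindent\textbf{The cost.} Let $U$ be the set of undecided requests before a pass, and let $M^*$ attain $\Phi(U)$. For a cell $Q$ of this pass, one feasible choice is to keep the pairs of $M^*$ that meet $Q$ and lie inside $N(Q)$. A request $u\in Q\cap U$ left unpaired by this choice is either single in $M^*$, or has a partner $v\notin N(Q)$. In the second case, (b) gives $\rho(u)<2D(u,v)$.

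By (a), a pair kept for one cell meets no other cell of the pass. A pair that is not kept is charged at most twice its length for each of its two members. Hence the pass costs at most $4\Phi(U)$. By Lemma \ref{lem_removal}, the set $U'$ of requests still undecided afterwards satisfies $\Phi(U')\le5\Phi(U)$. The total cost is therefore at most
\[4(1+5+\cdots+5^8)\opt\le5^9\opt.\]

\noindent\textbf{The schedule.} Online, we process a cell $Q=Q_{k,b}$ of color $c$ at time
\[\sigma(Q)=(b+2)T_k+g(8^c2^k).\]
Every request in $N(Q)$ arrives before time $(b+2)T_k$ and has radius less than $2^{k+2}$. Its radius is thus output by time $(b+2)T_k+g(2^{k+3})\le\sigma(Q)$. So $Q$ and $N(Q)$ are completely known at time $\sigma(Q)$.

Processing $Q$ reads and writes only statuses in $N(Q)$. To show that the schedule has the same outcome as the nine passes, it suffices to check that cells with intersecting neighborhoods are processed in the order of their colors. Let $Q'=Q_{k',b'}$ have a color $c'<c$, and suppose that $N(Q')\cap N(Q)\neq\emptyset$. Then $k'\le k+2$ and $(b'-1)T_{k'}<(b+2)T_k$. By (\ref{eqn_super}), and since $c\ge2$,
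\begin{align*}
\sigma(Q')&<(b+2)T_k+3g(2^{k+2})+g(8^{c-1}2^{k+2})\\
&\le(b+2)T_k+g\big((12+4\cdot8^{c-1})2^k\big)\le\sigma(Q).
\end{align*}
Finally, the status of $u\in Q$ is fixed no later than
$\sigma(Q)\le t_u+2g(2^k)+g(8^92^k)\le t_u+g(\kappa\rho(u))$.
\end{proof}

\subsection{A Deterministic Algorithm for General Metrics}\label{subsec_alg}

The algorithm has a level for each integer $i$. At level $i$, a request $u$ has a radius $\rho_i(u)$ and a \emph{home} $\pi_i(u)$, which is a previously requested location. The following lemma, proved in Section \ref{sec_hier}, lists everything we need about them.

\begin{lemma}\label{lem_hier}
There is a deterministic online construction of radii and homes with the following properties, for all levels $i$ and requests $u,v$.
\begin{enumerate}
\item[(H1)] $\rho_i$ is a radius function, and $\rho_i(u)\le\rho_{i+1}(u)$.
\item[(H2)] $d(x_u,\pi_i(u))\le4\rho_i(u)$.
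\item[(H3)] If $\pi_i(u)\neq\pi_i(v)$, then $\rho_{i+1}(u)\le7\big(D(u,v)+\rho_i(u)+\rho_i(v)\big)$.
\item[(H4)] Let $L=\lceil2\log n\rceil+1$. If $i\le-L$, then $\rho_i(u)=0$. If $i\ge L$, then $\pi_i(u)=o$.
\item[(H5)] $\rho_i(u)$ and $\pi_i(u)$ are determined with lag $2\rho_i(u)$.
\end{enumerate}
The construction is not given the metric, $n$ or $m$.
\end{lemma}

Property (H3) expresses the separation of the homes. Connecting two different homes of level $i$ costs at least a constant times the radius at level $i+1$.

For each $i$, the algorithm applies Lemma \ref{lem_partial} to the whole input with the radius function $\rho_i$. Call the resulting partial matching $M_i$. For each request $u$ that is single in $M_i$, form a token at $(\pi_i(u),t_u)$ with charge $\chi_u$, and let $R_i$ be the multiset of these tokens.

Consider the multigraph on $I$ whose edges are the pairs of $M_i$ and the pairs of $M_{i+1}$. Its components are cycles and paths, where an isolated vertex counts as a path. We attach each token of $R_i-R_{i+1}$ to the request that produced it.

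\begin{observation}\label{obs_ends}
No token of $R_i-R_{i+1}$ is attached to a cycle. Every path has exactly two attached tokens, one at each end, and they are compatible.
\end{observation}

\begin{proof}
For each of the two levels, a request has either an edge or a token, which gives the count. Let $s$ be the sum of the charges of the requests on a path. The pairs of $M_i$ have total charge zero, so the attached tokens of $R_i$ have total charge $s$. Likewise, the attached tokens of $-R_{i+1}$ have total charge $-s$.
\end{proof}

We call these two tokens the \emph{end tokens} of the path. A path is \emph{settled} once every request on it has had its statuses in both $M_i$ and $M_{i+1}$ output, and the locations of its end tokens have been output. The algorithm recognizes this by following the edges output so far. It has a single rule.

\begin{quote}
When a path of $M_i\cup M_{i+1}$ becomes settled, let $p$ and $q$ be its end tokens. If they are at different locations, make a transfer between these locations. The token created at the location of $p$ has charge $-\chi_p$, and the one created at the location of $q$ has charge $-\chi_q$.
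\end{quote}

The actual pairs are then produced by Lemma \ref{lem_reduction}.

By (H2) and (H4), levels $i<-L$ and $i\ge L$ never make a transfer. At the former, all paths are isolated requests whose homes are their own locations. At the latter, all homes equal $o$. The same is true of every prefix of the input, with $L$ defined by the number of locations seen so far. So the algorithm only has to run these $2L$ levels of transfers. When $L$ grows, it replays the recorded input for the new levels, none of which would have made a transfer earlier.

For the analysis, let $J_i$ be the multiset of tokens created by the transfers of level $i$, and let $c_i$ be the cost of these transfers.

\begin{lemma}\label{lem_level}
For every $i$, both $c_i$ and $\|R_i+J_i-R_{i+1}\|$ are $O(\opt)$.
\end{lemma}

\begin{proof}
Define the \emph{weight} $w(P)$ of a path $P$ of $M_i\cup M_{i+1}$ to be the total length of its edges, plus one term for each end token. This term is $\rho_i(u)$ for a token of $R_i$ attached to $u$, and $\rho_{i+1}(u)$ for a token of $-R_{i+1}$ attached to $u$. By Lemma \ref{lem_partial},
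\begin{equation}\label{eqn_weights}
\sum_Pw(P)\le\cost_{\rho_i}(M_i)+\cost_{\rho_{i+1}}(M_{i+1})\le2\cdot5^9\opt.
\end{equation}
Fix a path $P$ of weight $w$, with end tokens $p$ and $q$. We show that its transfer, if any, costs $O(w)$. We also show that $p$, $q$ and the tokens of this transfer can be matched within their locations at a cost of $O(w)$.

\smallskip
\noindent\textbf{Case 1: $p$ and $q$ are at the same location.} There is no transfer. We match $p$ with $q$, which costs $f(|t_p-t_q|)\le w$.

\smallskip
\noindent\textbf{Case 2: $p$ and $q$ are at different locations.} By (H2) and the triangle inequality, the transfer costs at most $4w$.

We claim that some end $u$ of $P$ has $\rho_{i+1}(u)\le7w$. If one of the end tokens belongs to $-R_{i+1}$, then $\rho_{i+1}(u)$ is a term of $w$ for the corresponding end $u$. Otherwise both tokens belong to $R_i$, so the ends $u,v$ of $P$ have $\pi_i(u)\neq\pi_i(v)$. Since $D(u,v)+\rho_i(u)+\rho_i(v)\le w$, the claim follows from (H3).

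By (H1), every request $z$ on $P$ now satisfies $\rho_i(z)\le\rho_{i+1}(z)\le8w$. By Lemma \ref{lem_partial} and (H5), its statuses and homes at both levels are output by time $t_z+g(8\kappa w)$. Moreover, $z$ is within distance $w$ of both ends of $P$. Observation \ref{obs_lag} shows that the time $T$ at which $P$ is settled satisfies
\[f(T-t_p)\le(8\kappa+1)w\qquad\text{and}\qquad f(T-t_q)\le(8\kappa+1)w.\]
We match each of $p$ and $q$ with the token that the transfer creates at its location. This costs at most $(16\kappa+2)w$.

\smallskip
By Observation \ref{obs_ends}, the pairs chosen for all the paths form a perfect matching of $R_i+J_i-R_{i+1}$. Summing and applying (\ref{eqn_weights}) proves the lemma.
\end{proof}

\begin{lemma}\label{lem_top}
$\|R_L\|=O(\opt)$.
\end{lemma}

\begin{proof}
By (H4), all tokens of $R_L$ are at $o$. Take the union of $M_L$ with an optimal perfect matching of $I$. Its paths pair up the requests that are single in $M_L$, and each path has an odd number of edges. By Observation \ref{obs_path}, the ends $u,v$ of such a path are compatible, and $f(|t_u-t_v|)$ is at most the length of the path. Matching the corresponding tokens gives $\|R_L\|\le\opt+\cost_{\rho_L}(M_L)\le(1+5^9)\opt$.
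\end{proof}

The theorem follows by telescoping.

\begin{proof}[Proof of Theorem \ref{thm_main}]
At level $-L$ all radii are zero. Every request is therefore single and is its own token, so $R_{-L}=I$. Let $J=J_{-L}+\cdots+J_{L-1}$. Lemma \ref{lem_triangle} gives, for $-L\le i<L$,
\[\Big\|R_i+\sum_{j=i}^{L-1}J_j\Big\|\le\|R_i+J_i-R_{i+1}\|+\Big\|R_{i+1}+\sum_{j=i+1}^{L-1}J_j\Big\|.\]
Chaining these inequalities and applying Lemmas \ref{lem_level} and \ref{lem_top}, we obtain
\[\|I+J\|\le\sum_{i=-L}^{L-1}\|R_i+J_i-R_{i+1}\|+\|R_L\|=O(L)\cdot\opt.\]
By Lemma \ref{lem_level}, the transfers also cost $O(L)\cdot\opt$ in total. Now apply Lemma \ref{lem_reduction}, with $\alpha=1$ for linear delays and with $\alpha=O(1)$ from Theorem \ref{thm_arv} in general. Since $L=O(\log n)$, the resulting algorithm pays $O(\log n)\cdot\opt$.
\end{proof}

For linear delays, the algorithm runs in time polynomial in $m$. Each level has at most $m$ nonempty cells, and processing a cell is a minimum-cost matching problem with penalties for unmatched vertices. The construction in the next section needs only spanning trees and sorting.

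\section{The Hierarchy}\label{sec_hier}

This section proves Lemma \ref{lem_hier}. The negative levels handle the periods in which no new location appears, and they would suffice for a metric known in advance. The nonnegative levels handle the moments at which new locations appear.

Call a time $\tau$ an \emph{opening time} if some location receives its first request at $\tau$. Let $Y_\tau$ be the set of locations requested at or before $\tau$. The \emph{era} of $\tau$ is the time interval from $\tau$ up to, but excluding, the next opening time. The last era is unbounded. Define
\[E=\{(x,\tau):\ \tau\text{ is an opening time and }x\in Y_\tau\}\subseteq X\times\mathbb{R}.\]
There are at most $n$ opening times, so $|E|\le n^2$. Each point $(x,\tau)$ of $E$ is known at time $\tau$.

Let $\theta(u)=\min_{e\in E}D(u,e)$. This is a radius function. The location of a request belongs to $Y_\tau$ for the opening time that starts its era and for every later one. Hence
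\begin{equation}\label{eqn_theta}
\theta(u)=\min\{f(|t_u-\tau|):\ \tau\text{ is an opening time}\}.
\end{equation}
In particular, if $u$ and $v$ arrive in different eras, then $\theta(u)\le D(u,v)$ and $\theta(v)\le D(u,v)$.

\subsection{The Negative Levels}\label{subsec_neg}

\begin{lemma}\label{lem_halving}
Every finite set $C\subseteq X$ containing $o$ has a subset $C'$ containing $o$ such that $|C'\setminus\{o\}|\le|C\setminus\{o\}|/2$, and $d(c,C')\le d(c,c')$ for all distinct $c,c'\in C$.
\end{lemma}

\begin{proof}
Take a minimum spanning tree of $C$ and color it properly with two colors. Let $C'$ consist of $o$ and a color class with the smaller number of points other than $o$. In a minimum spanning tree on at least two points, every point $c$ is adjacent to one of its nearest neighbors. Either $c$ or that neighbor is in the chosen class.
\end{proof}

At each opening time $\tau$, we compute sets of \emph{centers} $C_i$, $i\le0$, to be used throughout its era. Let $\ell=\lceil\log|Y_\tau|\rceil$. Set $C_i=Y_\tau$ for $i\le-\ell$, and for $-\ell\le i<0$ obtain $C_{i+1}$ from $C_i$ by Lemma \ref{lem_halving}. The sets are nested and $C_0=\{o\}$. For every $i<0$ they satisfy
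\begin{equation}\label{eqn_centers}
d(c,C_{i+1})\le d(c,c')\qquad\text{for all distinct }c,c'\in C_i.
\end{equation}
For a request $u$ of this era and for $i\le0$, define
\begin{equation}\label{eqn_rho_neg}
\rho_i(u)=\min\{d(x_u,C_i),\,\theta(u)\}.
\end{equation}
Now let $i<0$. If $d(x_u,C_i)\le\theta(u)$, we call $u$ \emph{centered} at level $i$, and let $\pi_i(u)$ be a center of $C_i$ nearest to $x_u$. Otherwise we let $\pi_i(u)=x_u$. The homes at level $0$ are defined in Section \ref{subsec_pos}.

\begin{proof}[Proof of Lemma \ref{lem_hier} for $i<0$]
Within one era, $\rho_i$ is the minimum of two $1$-Lipschitz functions. If $u$ and $v$ are in different eras, then $\rho_i(u)$ and $\rho_i(v)$ both lie in $[0,D(u,v)]$. So $\rho_i$ is a radius function. It is at most $\rho_{i+1}$ because the centers are nested. This proves (H1), and (H2) is immediate.

For (H3), suppose that $\pi_i(u)\neq\pi_i(v)$. First assume that $u$ and $v$ are in the same era and are both centered, with homes $c$ and $c'$. By (\ref{eqn_centers}),
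\[\rho_{i+1}(u)\le d(x_u,c)+d(c,C_{i+1})\le\rho_i(u)+d(c,c')\le2\rho_i(u)+D(u,v)+\rho_i(v).\]
In every other case, the eras differ, or $\theta(u)=\rho_i(u)$, or $\theta(v)=\rho_i(v)$. Each of these gives
\[\rho_{i+1}(u)\le\theta(u)\le D(u,v)+\rho_i(u)+\rho_i(v).\]

If $i\le-L$, then $C_i=Y_\tau$ in every era, so $\rho_i(u)=0$. This is the first half of (H4).

For (H5), the value $d(x_u,C_i)$ and all past opening times are known when $u$ arrives. At time $t_u+g(r)$, equation (\ref{eqn_theta}) tells us whether $\theta(u)\le r$, and if so, its value. Thus $\rho_i(u)$ and $\pi_i(u)$ are known at time $t_u+g(\rho_i(u))$.
\end{proof}

\subsection{The Nonnegative Levels}\label{subsec_pos}

Fix $i\ge0$. Let $r_i(u)$ be the least $r$ such that at least $2^i$ points of $E$ are within distance $r$ of $u$, with $r_i(u)=\infty$ if $|E|<2^i$. Define
\[\rho_i(u)=\min\{d(x_u,o),\,r_i(u)\}.\]
Since $r_0=\theta$ and $C_0=\{o\}$, this agrees with (\ref{eqn_rho_neg}) at $i=0$.

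If $d(x_u,o)\le r_i(u)$, we let $\pi_i(u)=o$. Otherwise we call $u$ a \emph{claimant}. A claimant has $\rho_i(u)=r_i(u)$, and we choose for it a set $S(u)$ of exactly $2^i$ points of $E$ within distance $\rho_i(u)$ of $u$. It is examined at time
\[t_u+2g(\rho_i(u)),\]
with ties examined in a fixed order. If $S(u)$ is disjoint from $S(v)$ for all previously accepted claimants $v$ of this level, then $u$ is \emph{accepted} and is its own \emph{leader}. Otherwise, its leader is one of the previously accepted $v$ with $S(u)\cap S(v)\neq\emptyset$. In both cases, $\pi_i(u)$ is the location of the leader of $u$.

The sets of the accepted claimants are pairwise disjoint. The order of examination prevents a small set from being blocked by a much larger one.

\begin{lemma}\label{lem_leader}
If $v$ is the leader of a claimant $u$, then $\rho_i(v)\le3\rho_i(u)$ and $D(u,v)\le4\rho_i(u)$. Every point of $S(v)$ is within distance $7\rho_i(u)$ of $u$.
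\end{lemma}

\begin{proof}
Write $a=g(\rho_i(u))$ and $b=g(\rho_i(v))$, and take $(x,\tau)\in S(u)\cap S(v)$. Then $t_u-a\le\tau\le t_v+b$, so $t_u-t_v\le a+b$. Since $v$ is examined no later than $u$, we also have $t_v+2b\le t_u+2a$. Together these give $b\le3a$, and $3a\le g(3\rho_i(u))$ by (\ref{eqn_super}). Thus $\rho_i(v)\le3\rho_i(u)$. The other two statements follow from the triangle inequality through the point $(x,\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hier} for $i\ge0$]
The function $r_i$ is either identically infinite or $1$-Lipschitz, and $r_i\le r_{i+1}$. This gives (H1). Property (H2) is immediate for a request that is not a claimant, and follows from Lemma \ref{lem_leader} for a claimant.

For (H3), suppose that $\pi_i(u)\neq\pi_i(v)$. If one of the two requests is not a claimant, then its radius equals its distance from $o$, and so
\[\rho_{i+1}(u)\le d(x_u,o)\le D(u,v)+\rho_i(u)+\rho_i(v).\]
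If both are claimants, then their leaders are different, so the sets of these leaders are disjoint. Together the two sets contain $2^{i+1}$ points of $E$. By Lemma \ref{lem_leader},
\[\rho_{i+1}(u)\le r_{i+1}(u)\le\max\{7\rho_i(u),\ D(u,v)+7\rho_i(v)\}.\]

If $i\ge L$, then $2^i>n^2\ge|E|$. There are no claimants, and every home is $o$. This is the second half of (H4).

For (H5), all points of $E$ within distance $r$ of $u$ are known at time $t_u+g(r)$. So at time $t_u+g(\rho_i(u))$ we know $\rho_i(u)$, whether $u$ is a claimant, and if so, a set $S(u)$. The home of a claimant is fixed at time $t_u+2g(\rho_i(u))\le t_u+g(2\rho_i(u))$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec_rem}

We have shown that a logarithmic ratio for matching with delays needs neither randomization nor knowledge of the metric. This holds with or without signs, for linear and concave delays, and for inputs of any length. The constants in our analysis are large, and we did not try to reduce them. The following questions remain.

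\begin{enumerate}
\item For MBPMD, the deterministic ratio lies between $\Omega(\sqrt{\log n/\log\log n})$ \cite{Ashlagi} and $O(\log n)$. Can a deterministic algorithm achieve $o(\log n)$ on general metrics? Our analysis charges $\Theta(\opt)$ to every level. An improvement along these lines would have to make the matchings of consecutive levels mostly agree.
\item Ahmadian et al.\ \cite{ACKPZ} obtain the deterministic ratio $O(k\log m)$ for partitioning the requests into groups of size $k$. Can $m$ be replaced by $n$ there too? Our argument uses the fact that the union of two matchings consists of paths and cycles, which has no direct analogue for larger groups.
\end{enumerate}

\appendix
\section{Appendix: Proofs for Section \ref{subsec_reduction}}\label{app_a}

\begin{proof}[Proof of Lemma \ref{lem_triangle}]
We may assume that the right-hand side is finite. Take matchings that attain $\|A-B\|$ and $\|B+C\|$, and join each token of $B$ to its copy in $-B$ by an edge of length zero. Every edge joins compatible tokens at the same location. The tokens of $A+C$ have degree one, and all other tokens have degree two. So the paths of this graph pair up $A+C$. Each path alternates between matching edges and added edges, and begins and ends with a matching edge. Observation \ref{obs_path} now gives a matching of $A+C$ within locations, whose length is at most $\|A-B\|+\|B+C\|$.
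\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_reduction}]
Simulate a copy of the one-point algorithm at every location. Feed it the tokens of $I+J$ at that location as they appear. Call the pairs formed by these copies \emph{local edges}. All tokens are eventually paired, and the copies pay at most $\alpha\|I+J\|$ in total.

Consider the graph on $I+J$ formed by the local edges, together with one edge for each transfer. Requests have degree one, and tokens of $J$ have degree two. Hence the requests are paired up by disjoint paths. Each path alternates between local edges and transfers, and begins and ends with a local edge. Its ends $u,v$ are compatible by Observation \ref{obs_path}. The real algorithm pairs $u$ with $v$ at the time $T$ at which the last local edge of their path is formed. The whole path is known at that time.

The connection cost $d(x_u,x_v)$ is at most the total cost of the transfers on the path. For the delay cost, let $\{a,b\}$ be the local edge formed at time $T$, with $a$ on the side of $u$. The two tokens of a transfer have the same time. By subadditivity,
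\[f(T-t_u)\le f(T-t_a)+\sum_{\{p,q\}}f(|t_p-t_q|),\]
where the sum is over the local edges between $u$ and $a$. Each term of the sum is at most what the simulation paid for that edge. The same inequality holds for $v$ and $b$, and the simulation paid $f(T-t_a)+f(T-t_b)$ for $\{a,b\}$. So $f(T-t_u)+f(T-t_v)$ is at most the simulated cost of the local edges of the path. Summing over the paths gives the bound $c+\alpha\|I+J\|$.
\end{proof}

\end{document}
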